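\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\R}{\mathrm{Re}}
\newcommand{\I}{\mathrm{Im}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Area metric gravity \`a la Plebanski:\\ non-linear degrees of freedom and decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modified Plebanski actions provide a non-linear dynamics for area metrics. Their linearisation has seven degrees of freedom: a graviton and a massive spin-two field, which decouples from the graviton. We determine which of these properties survive in the full theory.

A non-perturbative canonical analysis shows that the action recently proposed by Dittrich has eight degrees of freedom. The extra mode is due to one of its sharp simplicity constraints, a trace condition. Replacing the trace by a determinant changes neither the space of area metrics nor the linearisation on flat space. It leads to exactly seven degrees of freedom near flat space, for arbitrary interactions in the potential and also with matter. No other scalar constraint achieves this. We further show that for the quadratic potential the decoupling fails at second order, and we construct an action for which it holds to all orders, because every weakly curved Einstein metric gives an exact solution. The Kerr metric shows that such an exact Einstein sector is incompatible with having seven degrees of freedom.
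\end{abstract}

\section{Introduction}

An area metric measures the areas of tangent parallelograms. In four dimensions a cyclic area metric has twenty components, twice as many as a length metric. Such fields appear in the continuum limit of effective spin foams \cite{DK}. Their dynamics can be derived in Krasnov's modified Plebanski framework \cite{K06}, by imposing ten simplicity constraints sharply and replacing the other ten with a potential \cite{BD}.

\paragraph{Linearised dynamics.} Around flat space one finds a graviton and one massive spin-two field, that is $2+5$ degrees of freedom \cite{BDK,D26}. The massive field has negative energy. The linearised theory is nevertheless stable, as gravitational waves do not excite this field. They obey the linearised Einstein equations and only carry along a non-length component proportional to their Weyl curvature.

\paragraph{Non-linear dynamics.} Dittrich \cite{D} has constructed a non-linear action with this linearisation. She left open how many degrees of freedom it has and whether the decoupling persists.

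Earlier results do not settle these questions. Alexandrov and Krasnov \cite{AK} found eight degrees of freedom for potentials with non-degenerate Hessian, see also \cite{S}, but the sharp constraints of area metric gravity make this Hessian degenerate. Beke, Palmisano and Speziale \cite{BPS} tuned the potential so that the linearised theory has seven degrees of freedom, and showed that a Boulware--Deser mode \cite{BoD} returns through the interactions. They described non-linear theories with seven degrees of freedom as elusive, short of transplanting the potential of ghost-free bigravity \cite{dRGT,HR}. A chiral form of that bigravity is given in \cite{AKS}; it has two independent length metrics. Modes that appear only at the non-linear level are also known from Poincar\'e gauge theories \cite{YN}.

\paragraph{This work.} We treat all actions of the type constructed in \cite{D}, with a general potential and a general choice of the one scalar sharp constraint. The results are as follows.
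\begin{itemize}
\item[(i)] The action of \cite{D} has eight degrees of freedom, on data that come arbitrarily close to flat space (Propositions 2 and 4).
\item[(ii)] If its constraint $\tr(B_+\wedge B_+)+\tr(B_-\wedge B_-)=0$ is replaced by
\begin{equation}\label{detc}
\det(B_+\wedge B_+)+\det(B_-\wedge B_-)=0\,,
\end{equation}
there are exactly seven degrees of freedom in a full neighbourhood of flat space. The interactions in the potential are arbitrary, and matter can be included (Proposition 3).
\item[(iii)] Every other scalar constraint leads to eight degrees of freedom (Proposition 4).
\item[(iv)] For a suitable potential and constraint, Einstein metrics solve the full theory (Proposition 5). For the action of \cite{D}, two gravitons excite the massive field (Proposition 6). With the constraint \eqref{detc} no potential admits the Kerr solution in the sense of Proposition 5 (Proposition 7).
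\end{itemize}
Condition \eqref{detc} is the Lorentzian version of the parametrisation used by Borissova and Dittrich \cite{BD}, following Freidel \cite{F}. Only the linearised action was analysed in \cite{BD}, and \cite{D} moved to the trace condition. What is new here is that this choice decides the number of degrees of freedom. Our computation of the constraint algebra extends Krasnov's for the chiral theories \cite{K07}. The removal of the extra mode by a pair of constraints parallels \cite{HR}. The potential in Proposition 5 is the real part of the one with which Herfray and Krasnov \cite{HK} describe chiral general relativity; its relation to shifts of $B$ by the curvature is explained in \cite{K17}.

\paragraph{Outline.} Section~\ref{sec:conv} fixes conventions and Section~\ref{sec:act} defines the actions. Section~\ref{sec:can} brings them into canonical form. Sections~\ref{sec:tr} and~\ref{sec:det} count the degrees of freedom for the trace and determinant constraints, and Section~\ref{sec:uni} proves uniqueness. Section~\ref{sec:dec} treats the decoupling, and Section~\ref{sec:disc} lists what remains open. The appendix derives the massive mode from the Hamiltonian.

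\section{Conventions}\label{sec:conv}

We follow \cite{D}, with $16\pi G=1$, and write only self-dual fields. The anti-self-dual ones are their complex conjugates. Indices $i,j,k$ are internal and, unlike in \cite{D}, $a,b,c$ are spatial. A ring denotes the traceless part of a matrix. Derivatives with respect to complex variables are defined by $\delta f=2\R\,\tr(f'\delta M)$ for real $f$. With $\gamma$ the Barbero--Immirzi parameter we set
\begin{equation}
\gamma_+=1+\im/\gamma\,,\qquad \kappa=-\im\gamma_+\,.
\end{equation}

\paragraph{Two-forms and curvature.} A real tetrad defines $\Sigma^j=\im\,e^0\wedge e^j+\frac12\eps^j{}_{kl}e^k\wedge e^l$, with $\Sigma^i\wedge\Sigma^j=2\im\,\delta^{ij}\det(e)\,d^4x$ and $\Sigma^i\wedge\bar\Sigma^j=0$. For a connection $\omega^i$ we have $Dv^i=dv^i-\eps^i{}_{jk}\omega^jv^k$ and $F^i=d\omega^i-\frac12\eps^i{}_{jk}\omega^j\wedge\omega^k$. The Levi-Civita connection $\omega=\Gamma(e)$ of an Einstein metric satisfies
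\begin{equation}\label{ein}
d_\omega\Sigma^i=0\,,\qquad F^i=\tfrac12X^{ij}\Sigma^j\,,\qquad X=\mathring X+\tfrac23\Lambda\,\Id\,,
\end{equation}
where the symmetric matrix $\mathring X$ is the self-dual Weyl curvature.

\section{Modified Plebanski actions for area metrics}\label{sec:act}

We write $B^i$ for the field $-\im B^i_+$ of \cite{D}. Nine of the sharp constraints read $B^i\wedge\bar B^j=0$. Near the gravitational sector they are solved by
\begin{equation}\label{par}
B^i=b^i{}_j\Sigma^j(e)\,,\qquad B^i\wedge B^j=2\im\,M^{ij}d^4x\,,\qquad M=\det(e)\,bb^T\,,
\end{equation}
with $e$ real and $b$ complex. We put $q=b^Tb$. The length metric $g$ is that of $e$ in the normalisation $|\det b|=1$. On the fields \eqref{par} we consider
\begin{equation}\label{S}
S=\int 2\R\big(\kappa\,B^i\wedge F^i\big)-\big[V(M)+\lambda\,c(M)\big]d^4x\,.
\end{equation}
The multiplier $\lambda$ imposes the tenth sharp constraint $c=0$. The real functions $V$ and $c$ are smooth near $M=\Id$, invariant under $M\to OMO^T$ for $O\in SO(3,\mathbb C)$, and homogeneous of degree one under positive rescalings. We require
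\begin{equation}\label{exp}
V(\Id+\chi)=2\Lambda+\tfrac16\R\big(\mu\,\tr\chi^2\big)+O(\chi^3)\quad(\tr\chi=0)\,,\qquad
c(\Id+\chi)=\I\,\tr\chi+O(\chi^2)\,.
\end{equation}
For $\Lambda=0$ we also require $V'(\Id)=0$, which can be arranged by adding a multiple of $c$ to $V$. Throughout we assume $\R\,\mu\neq0$, which is the condition for the massive field to have a finite mass, see \eqref{mass}.

The first order action of \cite{D} is the case
\begin{equation}\label{VD}
V_D=\frac{\R(\mu\,\tr\mathring M^2)}{2\,\R\,\tr M}+\tfrac23\Lambda\,\R\,\tr M\,,\qquad c_{\rm tr}=\I\,\tr M\,.
\end{equation}
We will also use
\begin{equation}
c_{\det}=|\det M|^{1/3}\arg\det M\,,\qquad c_{\rm sq}=\tfrac13\I\big(\tr\sqrt M\big)^2\,.
\end{equation}
Near $M=\Id$ the equation $c_{\det}=0$ is \eqref{detc}. The three constraints differ at second order. They read $\I\,\tr\chi=k\,\I\,\tr\mathring\chi^2+\dots$, with $k=0,\frac12,\frac14$ for $c_{\rm tr},c_{\det},c_{\rm sq}$.

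\paragraph{Same linearisation.} For $\Lambda=0$, flat space with $\lambda=0$ is a critical point of \eqref{S}. Only the linear part of $c$ enters the quadratic action. Hence all actions with the same $\mu$ have the linearisation found in \cite{D}, and in particular the same propagator.

\paragraph{Same area metrics.} The area metric of \cite{D} is the cyclic part of $\R(q_{jk}\Sigma^j\otimes\Sigma^k)$. One has $\delta_{jk}\Sigma^j\otimes\Sigma^k=G-\im\eps$, where $G$ is the area metric induced by the tetrad and $\eps$ is its Levi-Civita tensor. A shift $q\to q+\im s\Id$ with real $s$ therefore adds only the totally antisymmetric term $s\,\eps$. The constraint $c$ merely selects a value of $s$.

In the domain considered in \cite{D} the eigenvalues $q_k$ of $q$ have positive real part. Then $\sum_k\arg(q_k+\im s)$ increases, with positive derivative, from $-3\pi/2$ to $3\pi/2$. It thus vanishes for exactly one $s$. So $c_{\det}$ and $c_{\rm tr}$ define theories of the same cyclic area metrics.

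\paragraph{Remark.} The other nine constraints offer no further freedom. A covariant, real analytic deformation would read $B^i\wedge\bar B^j=f^{ij}(M,\bar M)\,d^4x$. Its Taylor coefficients are covariant under independent complex rotations of the two sectors, so $f$ is a vector under those acting on $M$. For diagonal $M$ this vector is invariant under the rotations by $\pi$ about the three axes. Since diagonalisable matrices are dense, $f=0$.

\paragraph{Matter.} In Sections~\ref{sec:can}--\ref{sec:det} we allow scalar and Yang--Mills fields that couple minimally to $\Omega^2g$, where $\Omega$ is any invariant function of $q$. This includes the minimal and the conformal coupling proposed in \cite{D}.

\section{Canonical form of the action}\label{sec:can}

Consider a spacelike foliation. A Lorentz transformation of $e$ can be compensated in $b$, so we may use an adapted tetrad $e^0=Ndt$, $e^j=e^j_a(dx^a+N^adt)$, with spatial metric $h_{ab}$. From now on $q$ refers to this tetrad. We define
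\begin{equation}
E^a_i=\tfrac12\eps^{abc}B^i_{bc}=\sqrt h\;b^i{}_je^a_j\,,\qquad F^a_i=\tfrac12\eps^{abc}F^i_{bc}\,,\qquad n_{ab}=Nh_{ab}/\sqrt h\,,
\end{equation}
and denote the inverse of $E^a_i$ by $E^i_a$. From \eqref{par} we obtain
\begin{equation}\label{B0}
B^i_{0a}=\im\,n_{ab}E^b_i+N^b\eps_{bac}E^c_i\,,\qquad M_{ij}=n_{ab}E^a_iE^b_j\,.
\end{equation}
Thus the complex matrix $E$, the real positive matrix $n$ and the shift $N^a$ are free coordinates on the fields \eqref{par}. We split $n=u\,\nu$ with $\det\nu=1$ and write $M_\nu=E^T\nu E$.

Using $B^i\wedge F^i=(E^a_iF^i_{0a}+B^i_{0a}F^a_i)\,d^4x$ and integrating by parts, the Lagrangian becomes
\begin{equation}\label{L}
L=2\R\,\kappa\big(E^a_i\dot\omega^i_a+\omega^i_0D_aE^a_i\big)-N^aC_a-u\big[\cH+\lambda\,c(M_\nu)\big]\,,
\end{equation}
where
\begin{equation}
C_a=2\R\big(\kappa E^b_iF^i_{ab}\big)\,,\qquad \cH=V(M_\nu)-\nu_{ab}S^{ab}\,,\qquad S^{ab}=2\R\big(\gamma_+E^{(a}_iF^{b)}_i\big)\,.
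\end{equation}
The pair $(\omega^i_a,E^a_i)$ has 36 real components per point, and the bracket of real functionals is
\begin{equation}
\{f,f'\}=2\R\,\frac1\kappa\int\Big(\frac{\delta f}{\delta\omega^i_a}\frac{\delta f'}{\delta E^a_i}-\frac{\delta f}{\delta E^a_i}\frac{\delta f'}{\delta\omega^i_a}\Big)\,.
\end{equation}
The six real Gauss constraints $D_aE^a_i$ and the three $C_a$ generate internal rotations and spatial diffeomorphisms. The fields $\nu$ and $\lambda$ are auxiliary.

Matter adds its usual terms to $C_a$ and $\cH$. The metric $\Omega^2g$ has spatial part $\hat h^{1/3}\nu_{ab}$ and lapse $u\,\hat h^{1/6}$, where $\hat h^{2/3}=\Omega^4|\det M_\nu|^{1/3}$. Hence the matter term in $\cH$ does not contain $\omega$, and it depends on $E$ only through $M_\nu$.

\paragraph{Proposition 1.} \emph{Let $H[u]=\int u\,(\cH+\lambda c)$, with $\nu$ and $\lambda$ held fixed. Then}
\begin{equation}\label{alg}
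\{H[u],H[u']\}=\int\nu^{ab}\,(u\,\partial_bu'-u'\partial_bu)\,C_a\,.
\end{equation}

\emph{Proof.} Let the symmetric matrix $Y$ be the $M_\nu$-derivative of the potential, constraint and matter terms. Then
\begin{equation}\label{der}
\frac{\delta H}{\delta\omega^i_a}=-\gamma_+\eps^{abc}D_b\big(u\,\nu_{cd}E^d_i\big)\,,\qquad
\frac{\delta H}{\delta E^a_i}=u\,\nu_{ae}\big(2E^e_jY^{ij}-\gamma_+F^e_i\big)\,.
\end{equation}
Only terms with a derivative of $u$ or $u'$ survive the antisymmetrisation. With $\gamma_+/\kappa=\im$ they give
\begin{equation}
2\R\,\im\int(u\,\partial_bu'-u'\partial_bu)\;\eps^{abc}\nu_{ae}\nu_{cd}\;E^d_i\big(2E^e_jY^{ij}-\gamma_+F^e_i\big)\,.
\end{equation}
Now $\eps^{abc}\nu_{ae}\nu_{cd}=\nu^{bf}\eps_{efd}$ is antisymmetric in $d,e$, so the term with $Y$ vanishes. In the other term we use $\eps_{efd}F^e_i=F^i_{fd}$ and $-\im\gamma_+=\kappa$, and obtain the gravitational part of \eqref{alg}. The bracket with respect to the matter variables is the standard one. Its structure function, the squared lapse times the inverse spatial metric, equals $u^2\nu^{ab}$, so it supplies the matter part of $C_a$. $\square$

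\medskip
If we replace $\nu$ and $\lambda$ by solutions of their own equations, first variations of $H$ are unchanged. Equation \eqref{alg} then continues to hold.

\paragraph{The Hessian.} Let $\xi^A$, $A=1,\dots,5$, be coordinates on $\det\nu=1$, and put
\begin{equation}
K_{AB}=\partial_A\partial_B(\cH+\lambda c)\,.
\end{equation}
The equations for $u$ and $\xi$ say that $u(\cH+\lambda c)$ is stationary with respect to all six components of $n$. On the constraint surface, $K$ is therefore the restriction of the Hessian with respect to $n$. The linear term $n_{ab}S^{ab}$ does not contribute to it.

Choose a spatial basis with $\nu=\Id$. Up to an internal rotation we then have $E=\rho\sqrt q$ with $\rho>0$. For $q=\Id$ a real traceless variation $s$ of $\nu$ gives $\delta M_\nu=\rho^2s$. With $\lambda=0$ and without matter, \eqref{exp} yields
\begin{equation}\label{K}
K(s,s)=\tfrac13\rho^2\,\R(\mu)\,\tr s^2\,.
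\end{equation}
By continuity, $K$ is definite if $q$ is near $\Id$, the matter fields are weak and $\lambda$ is small. The last condition is not needed for $c_{\rm tr}$, which is linear in $n$. Nor is it needed for $c_{\det}$, which by \eqref{B0} vanishes for all $n$ if it vanishes for one.

As usual, we count degrees of freedom per point from the numbers of first and second class constraints. At $q=\Id$ the highest derivative terms of $D_aE^a_i$, $C_a$ and $\cH$ are those of Ashtekar's constraints, so these ten real constraints are independent for $q$ near $\Id$.

\section{The trace constraint: eight degrees of freedom}\label{sec:tr}

\paragraph{Proposition 2.} \emph{Near a solution of the constraints at which $K$ is definite and $\partial_Ac\neq0$, the theory has ten first class constraints and no others, and hence eight gravitational degrees of freedom. For $c=c_{\rm tr}$ and any potential, this is the case wherever $q$ is near $\Id$, matter is weak and $\I\,q\neq0$.}

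\medskip
\emph{Proof.} The Hessian of $\cH+\lambda c$ with respect to $(\xi,\lambda)$ has determinant
\begin{equation}
\det\begin{pmatrix}K_{AB}&\partial_Ac\\ \partial_Bc&0\end{pmatrix}=-\det K\;(K^{-1})^{AB}\partial_Ac\,\partial_Bc\neq0\,.
\end{equation}
By the implicit function theorem the six equations for $\xi$ and $\lambda$, which include $c=0$, determine these variables as functions of the canonical ones. They put no condition on the canonical variables.

After substitution, \eqref{L} contains only the multipliers $\omega_0,N^a,u$. The Hamiltonian constraint is a gauge invariant density, so its brackets with the Gauss and vector constraints close. Its bracket with itself closes by Proposition 1. Thus all ten constraints are first class and are preserved in time. The count is $\frac12(36-2\cdot10)=8$.

For the trace constraint we have
\begin{equation}\label{ctr}
c_{\rm tr}(M_\nu)=\nu_{ab}\,\I\big(E^a_iE^b_i\big)\,,\qquad E^a_iE^b_i=h\,e^a_je^b_k\,q_{jk}\,.
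\end{equation}
On $c_{\rm tr}=0$ the matrix $\I\,q$ is traceless, so $\partial_Ac_{\rm tr}\neq0$ exactly if $\I\,q\neq0$. $\square$

\paragraph{Remark.} Section~\ref{sec:uni} constructs such solutions. The matrix $\I\,q$ is the magnetic part of the non-length field with respect to the slice. It vanishes on flat space and on Friedmann--Robertson--Walker (FRW) backgrounds. There the linearisation of \eqref{ctr} does not involve $\delta\nu$ and constrains $\delta E$ instead. This is why the eighth mode is absent from the linearised analyses \cite{BDK,D26,D}.

\section{The determinant constraint: seven degrees of freedom}\label{sec:det}

By \eqref{B0} we have $\det M=\det n\,(\det E)^2$, with $\det n>0$. The constraint $c_{\det}=0$ is therefore equivalent to
\begin{equation}
\theta:=\I\log\det E=0\,.
\end{equation}
It says that the self-dual and anti-self-dual fields assign the same volume to the slice. In contrast to \eqref{ctr}, it does not contain $\nu$. We accordingly replace $u\lambda c$ in \eqref{L} by $f\theta$, with a new multiplier $f$, and define
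\begin{equation}
T^{cd}=\R\big(\eps^{ab(c}E^i_a\,D_bE^{d)}_i\big)\,,\qquad \Theta=\nu_{ab}T^{ab}\,,\qquad T_A=\partial_A\nu_{ab}\,T^{ab}\,,
\end{equation}
\begin{equation}\label{Delta}
\Delta=(K^{-1})^{AB}T_AT_B-\R\,\frac{\tr M_\nu}{\gamma_+\det E}\,.
\end{equation}
Here $D_b$ acts on internal indices only.

\paragraph{Proposition 3.} \emph{Let $c=c_{\det}$, with any potential and with matter as above. Where $K$ is invertible and $\Delta\neq0$, the theory has ten first class constraints, the second class pair $(\theta,\Theta)$, and no other constraints. It has exactly seven gravitational degrees of freedom.}

\emph{Both conditions hold if $q$ is near $\Id$ and $T_A$ and the matter fields are small. In particular they hold in a $C^1$ neighbourhood of the flat data $E=\Id$, $\omega=0$ (for $\Lambda=0$), and near FRW data with $q=\Id$ and weak matter.}

\medskip
\emph{Proof. Step 1 (secondary constraint).} As $K$ is invertible, $\partial_A\cH=0$ determines $\nu$, and we substitute this solution. The constraint $\theta$ is gauge invariant and commutes with itself, since it depends only on $E$. From \eqref{der},
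\begin{equation}\label{Edot}
\{E^a_i,H[u]\}=\im\,\eps^{abc}D_b\big(u\,\nu_{cd}E^d_i\big)\,,
\end{equation}
and hence
\begin{equation}
\{\theta,H[u]\}=\R\big[\eps^{abc}E^i_aD_b(u\,\nu_{cd}E^d_i)\big]=\eps^{abc}\partial_b(u\,\nu_{ca})+u\,\nu_{cd}T^{cd}=u\,\Theta\,.
\end{equation}
The term with derivatives of $u\nu$ vanishes because $\nu$ is symmetric. The multiplier $f$ does not appear, so preservation of $\theta$ requires $\Theta=0$.

\emph{Step 2 (the bracket of the pair).} The functional $\theta[f]=\int f\theta$ generates
\begin{equation}
\delta E=0\,,\qquad\delta\omega^i_a=\frac{f}{2\gamma_+}E^i_a\,.
\end{equation}
With $\delta F^b_i=\eps^{bcd}D_c\delta\omega^i_d$ we find
\begin{equation}
\delta S^{ab}=\R\big[E^{(a}_i\eps^{b)cd}D_c(fE^i_d)\big]=f\,T^{ab}\,.
\end{equation}
The derivative of $f$ drops out under the symmetrisation, and we used $E^a_iD_cE^i_d=-E^i_dD_cE^a_i$. Varying $\partial_A\cH=0$ thus gives $K_{AB}\,\delta\xi^B=fT_A$.

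Next, $\delta(D_bE^d_i)=-\eps_{ijk}\delta\omega^j_bE^d_k$ and $\eps^{abc}\eps_{ijk}E^i_aE^j_b=2E^c_k/\det E$ imply
\begin{equation}
\delta T^{cd}=-f\,\R\,\frac{E^c_kE^d_k}{\gamma_+\det E}\,.
\end{equation}
Together, $\delta\Theta=T_A\delta\xi^A+\nu_{ab}\delta T^{ab}=f\Delta$, that is
\begin{equation}\label{pair}
\{\Theta(x),\theta(y)\}=\Delta(x)\,\delta(x,y)\,.
\end{equation}

\emph{Step 3 (end of the algorithm).} Since $\{\theta,\theta\}=0$, the matrix of brackets of $(\theta,\Theta)$ is triangular. By \eqref{pair} it is invertible, whatever $\{\Theta,\Theta\}$ is. Preservation of $\Theta$ gives no new constraint but fixes $f=f(u):=-\Delta^{-1}\{\Theta,H[u]\}$.

The combination $H[u]+\theta[f(u)]$ commutes weakly with $\theta$ by Step 1, and with $\Theta$ by construction. Two such combinations commute weakly by Proposition 1 and Step 1. All constraints are covariant under rotations and spatial diffeomorphisms. So there are ten first class constraints, and the count is $\frac12(36-2\cdot10-2)=7$.

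\emph{Step 4 (the domain).} $K$ is definite by \eqref{K}. For $q=\Id$ and $T_A=0$ we have
\begin{equation}
\Delta=-\frac3\rho\,\R\frac1{\gamma_+}=-\frac{3}{\rho\,|\gamma_+|^2}\neq0\,.
\end{equation}
Both conditions are open. On flat and FRW data $T_A=0$ by isotropy. $\square$

\paragraph{Remark.} The numbers of first and second class constraints are the same on flat space as on all nearby data. The linearised count is therefore reliable for this theory. No tuning of $V$ was needed, whereas in bigravity the potential has to take a special form \cite{dRGT,HR}.

\section{Uniqueness of the determinant constraint}\label{sec:uni}

\paragraph{Proposition 4.} \emph{Suppose that the hypersurfaces $c=0$ and $c_{\det}=0$ do not coincide in any neighbourhood of $M=\Id$. Then, for every potential, there are vacuum solutions with $q$ arbitrarily close to $\Id$ near which the theory has eight degrees of freedom. For $\Lambda=0$ their initial data can be taken arbitrarily close to the flat data.}

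\medskip
\emph{Proof. Step 1 (a point on the hypersurface).} There are points $M_0$ arbitrarily close to $\Id$ with $c(M_0)=0$ at which $dc$ is not proportional to $d\arg\det M$. Otherwise $\arg\det M$ would be constant, hence zero, on a connected piece of $c=0$ through $\Id$. The two smooth hypersurfaces would then agree near $\Id$.

\emph{Step 2 (a slicing).} Take $n=\Id$ and $E=O\sqrt{M_0}$, with $O\in SO(3,\mathbb C)$ near the identity. Then $M=M_0$ for all $O$; different $O$ correspond to different observers. We have
\begin{equation}
\frac{\partial c}{\partial n}=2\R\big(OZO^T\big)\,,\qquad Z=\sqrt{M_0}\;c'(M_0)\sqrt{M_0}\,.
\end{equation}
Suppose this vanishes for all such $O$. A holomorphic function with vanishing real part is constant, so $Z$ commutes with all rotations. Hence $Z=z\Id$ with $z$ imaginary. But then $c'=zM_0^{-1}$ and $dc=-2\,\I(z)\,d\arg\det M$, contrary to Step 1.

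We can thus fix $O$ with $\partial c/\partial n\neq0$. As $c$ is homogeneous and vanishes at $M_0$, this means $\partial_Ac\neq0$.

\emph{Step 3 (solving the constraints).} Take $E$ constant in space, $\lambda=0$, and $\omega^i_a=w_{ij}E^j_a$ with a constant, complex, symmetric and invertible matrix $w$. The Gauss constraint is $-\eps_{ijk}w_{jk}=0$ and holds. The curvature is $F^a_i=-W_{ij}E^a_j/\det E$, with $W=\det(w)\,w^{-1}$. So
\begin{equation}
E^a_iF^b_i=-(EWE^T)^{ab}/\det E
\end{equation}
is symmetric, which gives $C_a=0$.

The six remaining equations are $S^{ab}=P^{ab}$, where $P^{ab}=\partial V/\partial n_{ab}$ is real and symmetric. They are solved by
\begin{equation}
W=-\frac{\det E}{\gamma_+}\,E^{-1}\big(\tfrac12P+\im\varepsilon\Id\big)(E^T)^{-1}\,,\qquad w=(\det W)^{1/2}\,W^{-1}\,,
\end{equation}
for any $\varepsilon>\|P\|$.

At these data $K$ is definite and $\partial_Ac\neq0$, so Proposition 2 applies. The homogeneous evolution equations are regular ordinary differential equations and have a local solution. For $\Lambda=0$ we have $P\to0$ as $M_0\to\Id$. We can then let $\varepsilon\to0$, and $w=O(\varepsilon^{1/2})$. $\square$

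\medskip
This applies in particular to $c_{\rm tr}$, and hence to the action of \cite{D}, and also to $c_{\rm sq}$.

\section{Decoupling of the massive field at the non-linear level}\label{sec:dec}

We now work in vacuum. By a \emph{lift} of an Einstein metric with tetrad $\hat e$ we mean a solution of \eqref{S} with $\omega=\Gamma(\hat e)$ and $B=b\,\Sigma(\hat e)$. Its length metric is $|\det b|^{1/3}$ times the Einstein metric. Lifts are the non-linear version of the dressed gravitons of \cite{D26}.

With $Y=V'+\lambda c'$, the variation of \eqref{S} with respect to $B$ is
\begin{equation}\label{dB}
\delta S=2\R\int(-\im)\,\delta B^i\wedge\big(\gamma_+F^i-Y^{ij}B^j\big)\,,
\end{equation}
and the equation for $\omega$ is $d_\omega B=0$.

\paragraph{An exact Einstein sector.} Consider, following \cite{HK}, the potential
\begin{equation}
V_E=\tfrac23\R\Big[\gamma_+\Lambda\,\tr M+\mu\Big(\tr M-\tfrac13\big(\tr\sqrt M\big)^2\Big)\Big]\,,
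\end{equation}
with the principal square root. It satisfies \eqref{exp}. For $\mu+\gamma_+\Lambda\neq0$ we set
\begin{equation}
\alpha=\frac{3\gamma_+}{2(\mu+\gamma_+\Lambda)}\,.
\end{equation}

\paragraph{Proposition 5.} \emph{Let $V=V_E$ and $c=c_{\rm sq}$. Every Einstein metric with cosmological constant $\Lambda$ has the lift}
\begin{equation}\label{lift}
b=\Id+\alpha\mathring X\,,\qquad\lambda=0\,,
\end{equation}
\emph{wherever the eigenvalues of $b$ have positive real part. For any other constraint $c$, \eqref{lift} is a solution whenever it satisfies $c=0$.}

\medskip
\emph{Proof.} By \eqref{ein}, $B=(1-\frac23\alpha\Lambda)\Sigma+2\alpha F$. So $d_\omega B=0$ follows from $d_\omega\Sigma=0$ and the Bianchi identity. Since $\sqrt M=\sqrt{\det\hat e}\;b$ and $\tr b=3$,
\begin{equation}
Yb=\tfrac13(\mu+\gamma_+\Lambda)\,b-\tfrac19\mu\,(\tr b)\Id=\tfrac13\gamma_+\Lambda\,\Id+\tfrac12\gamma_+\mathring X=\tfrac12\gamma_+X\,.
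\end{equation}
Thus \eqref{dB} vanishes for all $\delta B$. Finally $c_{\rm sq}=0$, because $\tr b$ is real. $\square$

\medskip
In the theory $(V_E,c_{\rm sq})$, general relativity is therefore an exact subsector. Gravitons do not source the massive field at any order.

The seven degree of freedom theory $(V_E,c_{\det})$ contains those Einstein metrics for which $\det(\Id+\alpha\mathring X)$ is real and positive. They include all metrics of Petrov type N or III, as $\mathring X$ is then nilpotent. For the choice $\mu=\frac32\gamma_+m^2$ with real $m^2$, favoured in \cite{D}, $\alpha$ is real. Then all static Einstein metrics are included too, wherever $|\alpha\mathring X|<1$, because their $\mathring X$ is real in the static frame. The Schwarzschild metric is an example.

\paragraph{Two gravitons and one massive mode.} Let $\Lambda=0$ and $\R\,\mu>0$. On $c=0$, with the scale fixed by $\R\,\tr M=3$, the potential is an invariant function of $\mathring\chi=\mathring M$. Lorentz invariance allows only one complex cubic coupling $\zeta$, which we define by
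\begin{equation}\label{zeta}
V=V_E+\R\big(\zeta\,\tr\mathring\chi^3\big)+O(\mathring\chi^4)\,.
\end{equation}
Expanding the square root gives $V_E=\frac16\R(\mu\,\tr\mathring\chi^2)-\frac1{12}\R(\mu\,\tr\mathring\chi^3)+O(\mathring\chi^4)$. The potential $V_D$ therefore has $\zeta=\mu/12\neq0$.

\paragraph{Proposition 6.} \emph{For any constraint $c$, the on-shell vertex between two gravitons and one massive mode vanishes if and only if $\zeta=0$. If $\zeta\neq0$, there are two gravitational plane waves for which the second order field equations have no solution that is bounded together with its derivatives. The massive mode is then resonantly excited.}

\medskip
\emph{Proof.} Only the values of $V$ on $c=0$ matter, so we may use \eqref{zeta} also off this hypersurface. Expand the action as $S_2+S_3+\dots$ in $\Phi=(B,\omega,\lambda)$, and compare with the reference theory $(V_E,c_{\rm sq})$. The quadratic actions agree. The cubic ones differ by $-\int\R(\zeta\,\tr\mathring\chi^3)$ and by a term proportional to $\lambda$.

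Let $\Phi_1,\Phi_2$ be linearised gravitational plane waves with non-parallel momenta $k_1,k_2$. The part $\Phi_{12}$ of the second order solution that is bilinear in them obeys
\begin{equation}
S_2''\,\Phi_{12}=-S_3'''(\Phi_1,\Phi_2,\cdot\,)\,.
\end{equation}
The operator $S_2''$ is formally self-adjoint with constant coefficients. We pair the equation with a massive plane wave $\Phi_3$ and average over spacetime. A bounded solution can thus exist only if the vertex $\mathcal A=\langle S_3'''(\Phi_1,\Phi_2,\Phi_3)\rangle$ vanishes.

The momenta $k_1\pm k_2$ are not null. So the bilinear part of the second order Einstein equations is solved by a sum of plane waves, and \eqref{lift} maps it to a bounded $\Phi_{12}$ for the reference theory. Hence $\mathcal A=0$ in that theory. All three waves have $\lambda=0$, by \eqref{lift} and Appendix~\ref{app}. In general we therefore have
\begin{equation}
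\mathcal A=-6\,\big\langle\R\big[\zeta\,\tr(\chi_1\chi_2\chi_3)\big]\big\rangle\,,
\end{equation}
which vanishes for $\zeta=0$.

Now let $\zeta\neq0$ and let $m$ be the mass \eqref{mass}. Take two circularly polarised waves of frequency $m/2$ travelling in opposite directions, and the massive mode at rest. With $\chi=2\alpha\mathring X$ for the gravitons, and up to non-zero constants,
\begin{equation}
\chi_1=vv^Te^{-\im m(t-z)/2}\,,\quad\chi_2=\bar v\bar v^Te^{-\im m(t+z)/2}\,,\quad\chi_3=\im\bar\mu\,\mathrm{diag}(1,1,-2)\cos(mt+\delta)\,,
\end{equation}
where $v=(1,\pm\im,0)^T$. Then $\tr(\chi_1\chi_2\chi_3)=4\im\bar\mu\,e^{-\im mt}\cos(mt+\delta)$, whose average is $2\im\bar\mu e^{\im\delta}$. So $\mathcal A\neq0$ for a suitable phase $\delta$. $\square$

\paragraph{The Kerr metric.} One may hope to combine Propositions 3 and 5 by a better choice of potential. This is not possible. We use that, in a principal tetrad, the Kerr metric with rotation parameter $a$ has $X=x\,\mathrm{diag}(-2,1,1)$, where $x$ is a non-zero constant times $(r-\im a\cos\vartheta)^{-3}$ \cite{Kin}.

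\paragraph{Proposition 7.} \emph{Let $\Lambda=0$ and $c=c_{\det}$ or $c=c_{\rm tr}$, with any potential. No open region of a Kerr spacetime with $a\neq0$ has a lift for which $b$, in a principal tetrad, is sufficiently close to $\Id$.}

\medskip
\emph{Proof. Step 1 (block form).} Varying $b$ in \eqref{dB} gives $Yb=\frac12\gamma_+X$. The matrix $Y$ is symmetric and, by gauge invariance, commutes with $M$. Hence $X^2=XX^T\propto Y^2M$, and $Y$ commutes with $X^2=x^2\mathrm{diag}(4,1,1)$. So $Y$ is block diagonal and commutes with $X$. It follows that $b=\frac12\gamma_+Y^{-1}X$ is symmetric and block diagonal.

\emph{Step 2 (the $2\times2$ block).} We have $\tr(Yb)=0$, $V'(\Id)=0$ and $c'(\Id)=\Id/2\im$. So $\lambda$ is small when $b$ is near $\Id$. Let $\sigma$ be the traceless part of the $2\times2$ block of $b$, and $p(b,\lambda)$ that of $Yb$. The field equation requires $p=0$.

By invariance under rotations about the first axis, $p$ vanishes whenever $\sigma=0$. By \eqref{exp}, its derivative with respect to $\sigma$ at $(b,\lambda)=(\Id,0)$ is $\mu/3$ times the identity. The mean value inequality gives $|p-\frac13\mu\sigma|\le\frac16|\mu||\sigma|$ near this point, so $\sigma=0$. Thus $b=\beta\Id+\phi X$ for two functions $\beta,\phi$.

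\emph{Step 3 (the connection equation).} Now $B=\beta\Sigma+2\phi F$, so $d_\omega B=0$ reads $(d\beta+X^{ii}d\phi)\wedge\Sigma^i=0$ for each $i$, without summation. Each $\Sigma^i$ is a non-degenerate two-form, so $d\beta+X^{ii}d\phi=0$. As $X^{11}\neq X^{22}$, both $\beta$ and $\phi$ are constant.

\emph{Step 4 (the constraint).} The constraint requires $\det b=(\beta-2\phi x)(\beta+\phi x)^2$, respectively $\tr b^2=3\beta^2+6\phi^2x^2$, to be real. For $a\neq0$ the values of $x$ on an open region contain an open subset of $\mathbb C$. A polynomial that is real on such a set is constant, so $\phi=0$. But then $b$, $Y$ and hence $X$ are multiples of the identity, a contradiction. $\square$

\medskip
Together with Proposition 4, this shows that no action \eqref{S} has both seven degrees of freedom near flat space and lifts, with $b$ near $\Id$, of all weakly curved vacuum metrics.

\section{Discussion}\label{sec:disc}

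Area metric actions with the same linearisation can have different non-linear dynamics. The difference is governed by the scalar sharp constraint. The trace condition of \cite{D} restricts auxiliary variables and leaves an eighth mode. The determinant condition restricts the canonical variables, and it is the only one that removes this mode. It provides an infinite family of area metric theories, labelled by a free potential, with one graviton and one massive spin-two field at the non-linear level.

Within this family the cubic coupling $\zeta=0$ is distinguished, since two gravitons then do not produce the massive mode. The potential $V_E$ has this property and also admits the Schwarzschild solution for real $\alpha$. Decoupling to all orders holds for the constraint $c_{\rm sq}$, at the price of the eighth mode.

Several limitations should be kept in mind. The massive field still has negative energy, and we have not shown stability or well-posedness of the evolution. We have not determined the sign of the energy of the eighth mode. Proposition 3 does not cover strong fields for which $\det K$ or $\Delta$ vanishes, nor fermions. Finally, Proposition 7 excludes solutions with the conformal structure and connection of the Kerr metric. It does not exclude deformed rotating black holes, or a closed graviton sector that differs from general relativity.

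\appendix
\section{The massive mode at rest}\label{app}

Let $\Lambda=0$. We linearise \eqref{L} around flat space with $u=1$, $N^a=\omega_0=\lambda=0$ and
\begin{equation}
E=\Id+\eta(t)\,,\qquad\omega=w(t)\,,\qquad\nu=\Id+s(t)\,.
\end{equation}
All three matrices are symmetric and traceless, and $s$ is real. Then $\chi=\delta M=s+2\eta$. The curvature $F^a_i$ is of second order, and the Gauss, vector, Hamiltonian and scalar constraints hold at first order. The equation for $s$ and the evolution equations \eqref{der}, \eqref{Edot} give
\begin{equation}
\R(\mu\chi)=0\,,\qquad\dot\eta=\im w\,,\qquad\dot w=\frac{\mu}{3\kappa}\,\chi\,.
\end{equation}
The first equation means $\chi=\im\bar\mu\,\tau$ with $\tau$ real, symmetric and traceless. The other two give $\ddot\eta=-\mu\chi/(3\gamma_+)$. Since $2\,\I\,\eta=\I\,\chi=\R(\mu)\,\tau$, we obtain
\begin{equation}\label{mass}
\ddot\tau=-m^2\tau\,,\qquad m^2=\frac{2|\mu|^2}{3|\gamma_+|^2\,\R\,\mu}\,.
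\end{equation}
These are the five polarisations of the massive field. The mass agrees with the pole found in \cite{D} from the effective action for the length metric, which is an independent check of \eqref{L}.

\begin{thebibliography}{99}
\bibitem{D} B.~Dittrich, \emph{Area metric gravity \`a la Plebanski: connection, curvature and dynamics}, arXiv:2610.15838.
\bibitem{DK} B.~Dittrich and A.~Kogios, \emph{From spin foams to area metric dynamics to gravitons}, arXiv:2203.02409.
\bibitem{K06} K.~Krasnov, \emph{Renormalizable non-metric quantum gravity?}, arXiv:hep-th/0611182.
\bibitem{BD} J.~N.~Borissova and B.~Dittrich, \emph{Towards effective actions for the continuum limit of spin foams}, arXiv:2207.03307.
\bibitem{BDK} J.~N.~Borissova, B.~Dittrich and K.~Krasnov, \emph{Area-metric gravity revisited}, arXiv:2312.13935.
\bibitem{D26} B.~Dittrich, \emph{Gravitational wave signatures from area metric gravity}, arXiv:2608.16046.
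\bibitem{AK} S.~Alexandrov and K.~Krasnov, \emph{Hamiltonian analysis of non-chiral Plebanski theory and its generalizations}, arXiv:0809.4763.
\bibitem{S} S.~Speziale, \emph{Bi-metric theory of gravity from the non-chiral Plebanski action}, arXiv:1003.4701.
\bibitem{BPS} D.~Beke, G.~Palmisano and S.~Speziale, \emph{Pauli-Fierz mass term in modified Plebanski gravity}, arXiv:1112.4051.
\bibitem{BoD} D.~G.~Boulware and S.~Deser, \emph{Can gravitation have a finite range?}, Phys.\ Rev.\ D \textbf{6} (1972) 3368.
\bibitem{dRGT} C.~de Rham, G.~Gabadadze and A.~J.~Tolley, \emph{Resummation of massive gravity}, arXiv:1011.1232.
\bibitem{HR} S.~F.~Hassan and R.~A.~Rosen, \emph{Confirmation of the secondary constraint and absence of ghost in massive gravity and bimetric gravity}, arXiv:1111.2070.
\bibitem{AKS} S.~Alexandrov, K.~Krasnov and S.~Speziale, \emph{Chiral description of ghost-free massive gravity}, arXiv:1212.3614.
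\bibitem{YN} H.-J.~Yo and J.~M.~Nester, \emph{Hamiltonian analysis of Poincar\'e gauge theory: higher spin modes}, arXiv:gr-qc/0112030.
\bibitem{F} L.~Freidel, \emph{Modified gravity without new degrees of freedom}, arXiv:0812.3200.
\bibitem{K07} K.~Krasnov, \emph{On deformations of Ashtekar's constraint algebra}, arXiv:0711.0090.
\bibitem{HK} Y.~Herfray and K.~Krasnov, \emph{New first order Lagrangian for General Relativity}, arXiv:1503.08640.
\bibitem{K17} K.~Krasnov, \emph{Field redefinitions and Plebanski formalism for GR}, arXiv:1708.07694.
\bibitem{Kin} W.~Kinnersley, \emph{Type D vacuum metrics}, J.\ Math.\ Phys.\ \textbf{10} (1969) 1195.
\end{thebibliography}

\end{document}
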